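# Spontaneous CP violation at θ = π in the NJL model: exact criterion and proof beyond the mean-field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spontaneous CP violation at $\theta=\pi$ is studied analytically in the two-flavor NJL model with a 't Hooft determinant interaction. The mean-field potential is minimized exactly over all eight condensates, for arbitrary quark masses and temperature. CP is violated if and only if three explicit lengths form a triangle. The phenomenon is then proven to occur in the full path integral, regularized with overlap fermions, although the fermion determinant is complex. Whenever the triangle exists, the $\eta$ field has long-range order and the free energy has a cusp at $\theta=\pi$, provided $N_cR^3$ is large enough, where $R$ is the range of the interaction in lattice units. This covers the on-site interaction at large but finite $N_c$, and $N_c=3$ with a sufficiently low meson cutoff. The slope of the cusp is bounded below by the altitude of the triangle, up to a controlled error. The onset of charged $a_0$ condensation at nonzero isospin chemical potential is also determined, to leading order in the quark mass.

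## I. Introduction

At $\theta=\pi$ the strong interaction conserves CP, but its vacuum need not [1]. This possibility, Dashen's phenomenon, has mostly been investigated with chiral Lagrangians [2,3], and more recently also with anomaly matching [4]. For a two-flavor chiral Lagrangian with a determinant term, Aoki and Creutz obtained the tree-level phase boundaries in closed form [5].

Following Ref. [6], Boer and Boomsma studied the question in the Nambu–Jona-Lasinio (NJL) model [7]. By numerical minimization of the mean-field potential they found that CP violation requires the instanton coupling to exceed a critical value, linear in the quark mass. They expected their results to survive beyond the mean-field approximation, but left this open. They also left open what fixes the transition between charged pion and charged $a_0$ condensation. Later work addressed the order of the thermal transition [8], three flavors [9] and renormalization group flows with CP-odd couplings [10]. All of these studies use a saddle point or a truncation.

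The role of fluctuations is not a formality. It has been argued that they destroy even the ordinary chiral condensate at $N_c=3$ [11], and their size depends on a meson cutoff that is independent of the quark cutoff [12]. Rigorous results on chiral symmetry breaking exist for strongly coupled lattice models [13]. Closest to the present work, Fabbri and Goller recently proved chiral long-range order in lattice Gross–Neveu models with many flavors [14]. They combined auxiliary fields, reflection positivity and the chessboard Peierls argument of Ref. [15]. We follow the same general strategy. To our knowledge, however, no proof of Dashen's phenomenon in the NJL model has been given.

Three things have to be added to obtain one. The global minima of a potential in eight variables must be found exactly. The sign problem must be overcome, because with undoubled quarks the weight is complex and probabilistic estimates do not apply. Finally, to reach $N_c=3$, the estimates must be uniform in the range of the interaction.

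Section II defines the model. Sections III and IV solve it in the mean-field approximation. Section V derives bounds on the full path integral, which lead to the main result in Sec. VI. Section VII treats isospin chemical potential, and Sec. VIII discusses what remains open.

## II. The NJL model

We use the Lagrangian of Ref. [7], normalized as in Ref. [8],

$$\mathcal L=\bar\psi(i\gamma^\mu\partial_\mu-M_0)\psi+G_1\big[(\bar\psi\tau_a\psi)^2+(\bar\psi i\gamma_5\tau_a\psi)^2\big]+\big(8G_2e^{i\theta}\det\bar\psi_R\psi_L+\text{h.c.}\big),$$

with $a=0,\dots,3$ and $M_0=\mathrm{diag}(m_u,m_d)$, $m_{u,d}>0$. We write $N=N_c$, $g_i=NG_i$, $g_0=g_1+g_2$ and $c=g_2/g_0$, and assume $0<c<\frac12$. Chemical potentials vanish except in Sec. VII. The letters $K$ and $\kappa$ denote positive constants that depend only on $g_1,g_2,m_u,m_d$ and the temperature $T$, and that may change from line to line.

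### A. The effective potential

A Hubbard–Stratonovich transformation introduces a complex $2\times2$ matrix $\Phi=M_0+\Sigma$, with $\Sigma=(\alpha_a+i\beta_a)\tau_a$. The quarks acquire the mass term $\hat\Phi=\Phi P_R+\Phi^\dagger P_L$. The mean-field potential per color is

$$v(\Phi)=Q_\theta+\mathrm{tr}\,F(\Phi^\dagger\Phi),\qquad Q_\theta=a\,\mathrm{tr}\,\Sigma^\dagger\Sigma-2b\,\mathrm{Re}\,(e^{i\theta}\det\Sigma),\tag{1}$$

where $(a,b)=(g_1,g_2)/[8(g_1^2-g_2^2)]$. The quark loop enters through $I=-F'$. With the three-momentum cutoff of Ref. [7],

$$I(x)=\int_{|\mathbf p|<\Lambda}\frac{d^3p}{(2\pi)^3}\frac{\tanh(E/2T)}{E},\qquad E=\sqrt{\mathbf p^2+x}.$$

Only a few properties of $I$ are needed in Secs. III and IV. It is positive and continuous on $[0,\infty)$, smooth for $x>0$, and tends to zero at infinity. On bounded intervals $-I'$ has a positive lower bound.

### B. The path integral

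To define the model beyond mean field, we take an $L_0\times L^3$ lattice with $V$ sites, unit spacing and antiperiodic boundary conditions in all directions. Either $L_0=1/T$ is fixed and even, or $L_0=L$, which gives $T=0$. The quarks are overlap fermions with Lüscher's chirally invariant coupling [16]. The field that enters the interaction then has the propagator $D_{\rm ov}^{-1}-\frac12$, that is,

$$S(p)=\frac{-i\gamma\cdot s}{2(\omega+w)}\equiv\frac1{i\gamma\cdot k(p)},\qquad s_\mu=\sin p_\mu,\quad w=\sum_\mu(1-\cos p_\mu)-1,\quad\omega=\sqrt{s^2+w^2}.$$

It anticommutes with $\gamma_5$ and has a single pole, at $p=0$. There are therefore exactly two flavors, with exact chiral symmetry. Now

$$F(x)=-2\int_p\log(1+x/k^2),\qquad I(x)=2\int_p\frac1{k^2+x},$$

where $\int_p$ is the normalized momentum average at $L=\infty$. This $I$ has the properties listed above. A subscript $L$ will denote the corresponding finite-volume sums, which converge as $L\to\infty$.

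Each time slice is divided into cubic *cells* of $R^3$ sites, with $R=1$ or $R$ even, and $L$ a multiple of $4R$. The bilinears in the interaction are averaged over a cell. For $R=1$ this is the usual on-site interaction, and for $R>1$ it imposes a meson cutoff of order $\pi/R$. The field $\Phi$ is constant on each of the $\nu=V/R^3$ cells. Up to a $\theta$-independent factor,

$$Z(\theta)=\int\prod_{\text{cells }x}\mu(d\Phi_x)\,D(\Phi)^N,\qquad\mu=e^{-nQ_\theta}d^8\Phi,\qquad D=\det(1+S\hat\Phi),\qquad n=NR^3.\tag{2}$$

The determinant is in general complex. For constant $\Phi$ it equals $\exp[-V\,\mathrm{tr}F_L(\Phi^\dagger\Phi)]$. Parity combines a reflection with $\Phi\to\Phi^\dagger$ and $\theta\to-\theta$. Hence $Z(\pi+t)=Z(\pi-t)$, and parity is a symmetry at $\theta=\pi$. Its order parameter, which is also CP-odd, is $\eta_x=n^{-1}\sum_{\text{sites in }x}\bar\psi i\gamma_5\psi$.

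## III. Calculation of the ground state

### A. A condition for a global minimum

Consider $\Phi_0=\mathrm{diag}(z_u,z_d)$. Put $X_0=\Phi_0^\dagger\Phi_0$, $I_f=I(|z_f|^2)$, $\lambda_f=a-I_f$, and

$$\zeta=\begin{pmatrix}z_u\\\bar z_d\end{pmatrix},\quad\mathbf m=\begin{pmatrix}m_u\\m_d\end{pmatrix},\quad\mathcal A=\begin{pmatrix}a&-be^{-i\theta}\\-be^{i\theta}&a\end{pmatrix},\quad\mathcal H=\mathcal A-\mathrm{diag}(I_u,I_d).$$

Then $\Phi_0$ is a stationary point of $v$ precisely when

$$\mathcal H\zeta=\mathcal A\mathbf m,\qquad\text{equivalently}\qquad\mathcal H(\zeta-\mathbf m)=(I_um_u,\,I_dm_d)^T.\tag{3}$$

At such a point, for every $\Phi=\Phi_0+\xi$,

$$v(\Phi)-v(\Phi_0)=q(\xi)+\Delta(\Phi^\dagger\Phi),\tag{4}$$

where

$$q(\xi)=\lambda_u(|\xi_{11}|^2+|\xi_{21}|^2)+\lambda_d(|\xi_{12}|^2+|\xi_{22}|^2)-2b\,\mathrm{Re}(e^{i\theta}\det\xi),$$

$$\Delta(X)=\mathrm{tr}\big[F(X)-F(X_0)+I(X_0)(X-X_0)\big].$$

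Indeed, $v-\Delta$ is a quadratic polynomial that is stationary at $\Phi_0$.

Inserting eigenbases of $X$ and $X_0$ and using the convexity of $F$ gives Klein's inequality. It states that $\Delta\ge0$, and that $\Delta\ge\kappa\,\mathrm{tr}(X-X_0)^2$ on bounded sets. The form $q$ is nonnegative if $\mathcal H\ge0$, and positive definite if $\mathcal H>0$. A solution of Eq. (3) with $\mathcal H\ge0$ is therefore a global minimum. If $\mathcal H>0$, it is the only one and it is nondegenerate.

### B. Existence of such a solution

We use a semidefinite relaxation. Minimize

$$(\zeta-\mathbf m)^\dagger\mathcal A(\zeta-\mathbf m)+\mathrm{tr}\,\mathcal A\Gamma+\sum_fF(|\zeta_f|^2+\Gamma_{ff})$$

over $\zeta\in\mathbb C^2$ and $2\times2$ matrices $\Gamma\ge0$. A minimum exists because $\mathcal A>0$ and $F(x)=o(x)$. With $I_f$ evaluated at $|\zeta_f|^2+\Gamma_{ff}$, it satisfies Eq. (3), $\mathcal H\ge0$ and $\mathcal H\Gamma=0$. If $\mathcal H>0$, then $\Gamma=0$ and we are done.

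Otherwise $\lambda_u\lambda_d=b^2$ with $\lambda_f>0$, and the kernel of $\mathcal H$ is spanned by $(be^{-i\theta},\lambda_u)^T$. The second form of Eq. (3) then requires

$$be^{i\theta}I_um_u+\lambda_uI_dm_d=0,$$

which forces $\theta=\pi$. Equation (3) now reads

$$\lambda_uz_u+b\bar z_d=h_u\equiv am_u+bm_d,\qquad bz_u+\lambda_d\bar z_d=h_d\equiv am_d+bm_u.$$

The two rows are proportional, so $\lambda_u=bh_u/h_d$ and $\lambda_d=bh_d/h_u$. This is equivalent to $8g_fI_f=1$, with

$$g_u=g_1+g_2\frac{m_u}{m_d},\qquad g_d=g_1+g_2\frac{m_d}{m_u}.$$

Define $M_f\geq 0$ by the gap equation of a *massless* model with coupling $g_f$,

$$8g_fI(M_f^2)=1,\tag{5}$$

and set $M_f=0$ if there is no solution. Introduce the three lengths

$$\ell_u=\frac{m_uM_u}{4g_u},\qquad\ell_d=\frac{m_dM_d}{4g_d},\qquad\ell_0=\frac{m_um_d}{4g_2}.\tag{6}$$

In terms of $e_f=m_f\zeta_f/4g_f$, the one remaining linear equation is $e_u+e_d=\ell_0$. The kernel of $\mathcal H$ is the direction $\delta e_u=-\delta e_d$, so $\mathcal H\Gamma=0$ implies $\ell_f^2=|e_f|^2+\tau^2$ with the same real $\tau$ for both flavors.

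The vectors $(e_u,\tau)$ and $(e_d,-\tau)$ in $\mathbb C\times\mathbb R$ thus have lengths $\ell_u,\ell_d$ and sum $(\ell_0,0)$. A rotation about the real axis sets $\tau=0$. We obtain a solution with $\Gamma=0$, satisfying

$$e_u+e_d=\ell_0,\qquad|e_u|=\ell_u,\qquad|e_d|=\ell_d.\tag{7}$$

Conversely, when Eq. (5) is solvable for both flavors, every solution of Eq. (7) satisfies Eq. (3) at $\theta=\pi$ with $\mathcal H\ge0$.

### C. Absence of other minima

Suppose $\det\mathcal H=0$ and put $\varrho=b/\lambda_u$. Then

$$q=\lambda_u|\xi_{11}+\varrho\bar\xi_{22}|^2+\lambda_u|\xi_{21}-\varrho\bar\xi_{12}|^2.$$

On the kernel of $q$,

$$(\Phi^\dagger\Phi)_{12}=\xi_{12}(\bar\Phi_{11}+\varrho\Phi_{22})=\xi_{12}\,h_u/\lambda_u.\tag{8}$$

By Eq. (4), any global minimum has $q=0$ and $\Phi^\dagger\Phi=X_0$. It is therefore diagonal and solves Eq. (7).

A null vector of the Hessian must satisfy $q=0$ and $\Phi_0^\dagger\xi+\xi^\dagger\Phi_0=0$. By Eq. (8) it is diagonal, with $\delta e_u=-\delta e_d$ orthogonal to both $e_u$ and $e_d$ in the plane. The Hessian is thus positive definite unless $e_u$ and $e_d$ are collinear.

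## IV. The ground state in the mean-field approximation

### A. Phase structure at θ = π

The preceding section gives the complete answer, for both regularizations and every temperature. Consider the triangle inequalities

$$\boxed{\;|\ell_u-\ell_d|<\ell_0<\ell_u+\ell_d\;}\tag{9}$$

Three cases occur.

1. **Equation (9) holds.** There are exactly two global minima, $\Phi_+$ and $\Phi_-=\Phi_+^\dagger$. They are the two solutions of Eq. (7), and both are nondegenerate. They have $\mathrm{Im}\,e_u=\pm H$, where $H$ is the altitude of the triangle over the side $\ell_0$:
$$H^2=\ell_u^2-\frac{(\ell_0^2+\ell_u^2-\ell_d^2)^2}{4\ell_0^2}.$$
Since $\beta_0=\frac12\mathrm{Im}(z_u+z_d)$, the CP-violating condensate per color has magnitude
$$\eta_*=\frac{|\beta_0|}{2g_0}=H\Big(\frac1{m_u}+\frac1{m_d}\Big).$$
2. **One of the inequalities is strictly reversed.** The minimum is unique, nondegenerate and CP-invariant.
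3. **In the remaining borderline case** the minimum is again unique and CP-invariant.

If the condensates $M_f/4g_f$ are replaced by a common constant, Eq. (9) reduces to the boundaries of Ref. [5].

For $m_u=m_d=m$ one has $g_u=g_d=g_0$. Let $M(T)$ be the constituent mass in the chiral limit. Then CP is violated exactly when

$$c>c_{\rm crit}=\frac{m}{2M(T)},\qquad\text{with}\qquad\Phi_\pm=\frac m{2c}\pm i\sqrt{M^2-\frac{m^2}{4c^2}}.$$

The linear relation observed in Ref. [7] is therefore exact. The thermal transition is continuous and occurs at $M(T_c)=m/2c$. For the parameters of Ref. [7], Eq. (5) at $T=0$ becomes $\sqrt{1+x^2}-x^2\,\mathrm{arsinh}(1/x)=\pi^2/14.61$ with $x=M/\Lambda$. This gives $x\approx0.66$ and $c_{\rm crit}\approx0.008$, the value reported there.

Two statements of Ref. [7] need amendment. First, on the boundary of the CP-violating region (with $M_f>0$) an imaginary $\delta e_u=-\delta e_d$ changes $v$ only at fourth order. At $T=0$ the lightest pseudoscalar is therefore exactly massless there, as in Ref. [5]. Second, if $8g_1I(0)<1$, Eq. (5) cannot be solved for very unequal masses. Since $\ell_0$ is quadratic in the overall mass scale and $\ell_{u,d}$ are linear, the CP-violating region is then bounded and has no asymptotes. For the parameters of Ref. [7] this happens for $c\gtrsim0.33$.

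### B. The θ-dependence of the vacuum

Let $v_0(\theta)$ be the minimum of $v$. Multiplying the first component of Eq. (3) by $\bar z_u-m_u$ and taking the imaginary part gives

$$Q'\equiv\partial_\theta Q_\theta=2b\,\mathrm{Im}(e^{i\theta}\det\Sigma)=-2I_um_u\,\mathrm{Im}\,z_u\tag{10}$$

at a minimum. For $|\theta|<\pi$ we have $\mathcal H>0$ and the minimum is unique. Inverting Eq. (3) yields

$$\frac{dv_0}{d\theta}=\frac{2b\,I_uI_d\,m_um_d}{\det\mathcal H}\,\sin\theta.$$

The energy increases strictly from $\theta=0$ to $\theta=\pi$. This proves the Vafa–Witten property [17] of the mean-field model at every temperature, which Ref. [7] checked numerically. At $\theta=\pi$, in case 1, Eq. (10) gives $Q'(\Phi_\pm)=\mp H$.

## V. Estimates for the full path integral

We now turn to Eq. (2), at $\theta=\pi$ and in case 1 or 2. Nondegeneracy and quadratic growth at infinity imply

$$v(\Phi)-v_0\ge\kappa\,\mathrm{dist}(\Phi,\text{minima})^2.\tag{11}$$

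The limit $L\to\infty$ is always taken at fixed $N$ and $R$.

### A. Reflection positivity

Reflection positivity of overlap fermions is due to Kikukawa and Usui [18]. We give a short derivation in the form needed here. Take the reflection $r:x_1\mapsto1-x_1$ of the sites; the other directions are treated identically.

At fixed transverse momentum, with $y=\cos p_1$ and $w_\perp=\sum_{\mu\ne1}(1-\cos p_\mu)$,

$$\omega+w=w_\perp-y+\sqrt{1+s_\perp^2+w_\perp^2-2w_\perp y}.$$

The reciprocal of this function maps the upper half plane to itself and decays like $-1/y$. It is real and analytic for $y<\sqrt{1+s_\perp^2}$. By the Nevanlinna representation it is a positive superposition of functions $1/(\cosh E-y)$ with $\sinh E\ge|s_\perp|$.

Define $B(x,x')=S(x,rx')\gamma_1$ for $1\le x_1,x_1'\le L/2$, and let $j=x_1+x_1'-1$. After the antiperiodic sum over $p_1$, each term contributes to $B$ a positive multiple of

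$$e^{-Ej}(\sinh E-i\gamma_\perp\!\cdot s_\perp\gamma_1)+e^{-E(L-j)}(\sinh E+i\gamma_\perp\!\cdot s_\perp\gamma_1).$$

Both Dirac matrices are nonnegative, so $B\ge0$.

Identify the two halves of the lattice by the unitary map $\gamma_1r$. Let $A$ be the restriction of $S$ to one half, let $\Phi$ be the field there, and let $\Phi'$ be the reflected field of the other half. Since $\gamma_1S(rx,rx')\gamma_1=-S(x,x')$, $A^\dagger=-A$ and $\gamma_1\hat\Phi\gamma_1=\hat\Phi^\dagger$,

$$D=\det\begin{pmatrix}1+A^\dagger\hat\Phi'^\dagger&-B\hat\Phi\\B\hat\Phi'^\dagger&1+A\hat\Phi\end{pmatrix}=\overline{\det(1+A\hat\Phi')}\;\det(1+A\hat\Phi)\;\det(1+CC'^\dagger).$$

Here $C=B^{1/2}\hat\Phi(1+A\hat\Phi)^{-1}B^{1/2}$, and $C'$ is the same expression in $\Phi'$. By the Cauchy–Binet formula, the last factor is the sum of the minors of $C$ times the conjugate minors of $C'$. Hence $D$ is a positive semidefinite kernel in $(\Phi',\Phi)$, with singular points included by continuity. By the Schur product theorem the same holds for $D^N$.

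We can now use the abstract chessboard estimate (Ref. [15], second paper, Sec. 4). It applies to a complex-valued multilinear functional on a torus with an even number of blocks in each direction. It assumes only translation invariance and the Schwarz inequality for reflections between blocks. For real signed measures $\rho_x$ with finite moments it states that

$$\Big|\int\prod_x\rho_x(d\Phi_x)D^N\Big|\le\prod_x\|\rho_x\|,\qquad\|\rho\|^\nu\equiv\int\prod_x\rho(d\Phi_x)D^N,\tag{12}$$

and that $\|\cdot\|$ is a seminorm. The same holds when the blocks are *dominoes* of two neighboring cells, with the norm defined by repeated reflection of the domino. Positivity of the weight is not required.

### B. A lower bound on the partition function

For point measures, $\|\delta_\Phi\|=\exp[-n\,\mathrm{tr}F_L(\Phi^\dagger\Phi)]$. Equation (12) therefore bounds $|D|^N$ pointwise, and gives

$$\|f\mu\|\le\int d^8\Phi\,|f|\,e^{-nv_L}.\tag{13}$$

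A lower bound on $Z=\|\mu\|^\nu$ cannot be obtained by restricting the integral, because the integrand oscillates. Instead we read Eq. (12) backwards. Put $\mu$ on one cell and $\delta_{\Phi_0}$ on all others, where $\Phi_0$ is a minimum of $v$. This yields

$$\|\mu\|\ge e^{-nv_L(\Phi_0)}\Big|\int d^8\xi\;e^{-n[Q(\Phi_0+\xi)-Q(\Phi_0)]}\,d(\xi)^N\Big|,\qquad d(\xi)=\det(1+G\hat\xi).$$

Here $G=(i\gamma\cdot k+\hat\Phi_0)^{-1}$, and $\hat\xi$ is supported on the one cell.

This integral has no sign problem. For even $R$ the configuration is symmetric about a plane bisecting the cell, so $d\ge0$ by Sec. V A. For $R=1$ the vector part of $G(x,x)$ vanishes by symmetry, and $d=|\det_{2\times2}(1+\frac12I_L(X_0)\Phi_0^\dagger\xi)|^4$.

We may therefore restrict the integral to a ball $|\xi|\le\kappa n^{-1/2}$. Since $G^\dagger G\le1/k^2$ and $I_L(0)$ is bounded, the Hilbert–Schmidt norm obeys $\|G\hat\xi\|_2^2\le KR^3|\xi|^2$. On the ball this is at most $\frac14$ if $\kappa$ is small, and then

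$$|\log d-\mathrm{Re}\,\mathrm{tr}\,G\hat\xi|\le\|G\hat\xi\|_2^2.$$

The exponent of the integrand is thus linear in $\xi$ up to a bounded term. Pairing $\xi$ with $-\xi$ removes the linear part from the lower bound, so

$$\|\mu\|\ge K^{-1}n^{-4}e^{-nv_L(\Phi_0)}.\tag{14}$$

The same argument shows that $Z(\theta)>0$ for every $\theta$.

Write $[f]=\|f\mu\|/\|\mu\|$. For functions on distinct cells, Eq. (12) gives $|\langle\prod f_x\rangle|\le\prod[f_x]$. Equations (13) and (14) and dominated convergence give

$$\limsup_{L\to\infty}\,[f]\le Kn^4\int d^8\Phi\,|f|\,e^{-n(v-v_0)}.$$

Combining this with Eq. (11), we find for any fixed real $f$ of polynomial growth and large $L$ that

$$[f]\le\begin{cases}K&\text{always},\\Kn^{-1/2}&\text{if $f$ vanishes at the minima and is smooth near them},\\Ke^{-\kappa n}&\text{if $f$ vanishes near the minima}.\end{cases}\tag{15}$$

### C. The cost of a domain wall

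Assume Eq. (9). Let $U_\pm$ be balls of a small fixed radius around $\Phi_\pm$. Let $\chi_\pm$ be their indicator functions and $\chi_0=1-\chi_+-\chi_-$. Both minima have $\Phi_\pm^\dagger\Phi_\pm=X_0=\mathrm{diag}(M_u^2,M_d^2)$.

Consider a field with all its values in $U_+\cup U_-$. With $\mathcal K=i\gamma\cdot k+\hat\Phi$ and $W=(k^2+X_0)^{-1/2}$,

$$W\mathcal K^\dagger\mathcal KW=1+Y_0+Y_1,\qquad Y_0=W(\hat\Phi^\dagger\hat\Phi-X_0)W,\qquad Y_1=-iW\gamma_\mu[k_\mu,\hat\Phi]W.$$

We choose the radius so small that $\|Y_0\|\le\frac12$. The operator $Y_0$ commutes with $\gamma_5$, while $Y_1$ anticommutes with it. Hence $\tilde Y=(1+Y_0)^{-1/2}Y_1(1+Y_0)^{-1/2}$ has a symmetric spectrum, which lies in $[-1,1]$ because $1+\tilde Y\ge0$. Pairing opposite eigenvalues gives

$$\det(1+\tilde Y)\le e^{-\frac12\mathrm{Tr}\tilde Y^2}\le e^{-\frac29\mathrm{Tr}Y_1^2}.$$

Together with $\det(1+Y_0)\le e^{\mathrm{Tr}Y_0}$, this shows that

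$$\log|D|\le-V\,\mathrm{tr}F_L(X_0)+\tfrac12\sum_{\rm sites}\mathrm{tr}\,I_L(X_0)(\Phi^\dagger\Phi+\Phi\Phi^\dagger-2X_0)-\tfrac19\mathrm{Tr}Y_1^2.$$

By Eq. (4),

$$Q+\mathrm{tr}F(X_0)-\mathrm{tr}\,I(X_0)(\Phi^\dagger\Phi-X_0)=v_0+q\ge v_0.$$

Applied to $\Phi^T$, this gives the same inequality with $\Phi\Phi^\dagger$. Therefore

$$\sum_{\rm sites}Q-\log|D|\ge Vv_0+\tfrac19\mathrm{Tr}Y_1^2-o(V).\tag{16}$$

The radius of the balls causes no error term proportional to the volume. This is what allows $R$ to be large.

Repeated reflection of a $(+,-)$ domino produces the pattern $+--+$ along a spatial direction, with period $4R$. The corresponding square wave has a Fourier coefficient of modulus at least $2/\pi$ at momentum $P=\pi/2R$. If the radius is at most $\frac18|\mathrm{Im}\,z_u|$, the coefficient of $\mathrm{Im}\,\Phi_{11}$ at $P$ therefore has modulus at least $\frac12|\mathrm{Im}\,z_u|$. Keeping only this mode in the sum of squares $\mathrm{Tr}Y_1^2$,

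$$\mathrm{Tr}Y_1^2\ge V(\mathrm{Im}\,z_u)^2\,\Pi_L(P),\qquad\Pi(P)=\int_p\frac{|k(p+P\hat1)-k(p)|^2}{(k(p+P\hat1)^2+M_u^2)(k(p)^2+M_u^2)}.$$

The integrand is bounded, so $\Pi$ is continuous. It is positive on $(0,\pi/2]$, because $k_1$ has the sign of $\sin p_1$. Fatou's lemma gives $\liminf_{P\to0}\Pi/P^2>0$. Thus $\Pi(P)\ge\kappa/R^2$ uniformly in $R$.

By Eqs. (14) and (16), a domino carrying $f\chi_+$ and $f'\chi_-$ has normalized norm at most $Kn^8e^{-\kappa NR}$. Since $NR\ge n^{1/3}$, this is at most

$$\varepsilon=Ke^{-\kappa n^{1/3}}.$$

The norm of any domino is at most the product of its two cell norms. By Eq. (15), a domino containing $\chi_0$ is therefore also bounded by $\varepsilon$.

### D. Peierls argument for a complex weight

Take two or three distinct cells in a spatial coordinate plane, carrying fixed functions of polynomial growth. Suppose the function at $x$ is supported in $U_+$ and the one at $y$ in $U_-$. We show that for large $n$, uniformly in the positions and for all large $L$,

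$$\Big|\Big\langle\prod f\Big\rangle\Big|\le K\varepsilon^{1/4}.\tag{17}$$

Label each cell of the plane $+$, $-$ or $0$. Call a bond between neighboring cells *bad* unless its labels are $++$ or $--$. On the support of $\prod f$, the bad bonds separate $x$ from $y$ in the plane.

The usual union bound is not available, so we use an exact expansion. For a set $\mathcal B$ of bonds, let $\varphi(\mathcal B)$ be $1$ if it separates $x$ from $y$, and $0$ otherwise. Möbius inversion gives

$$\varphi(\text{bad bonds})=\sum_{\mathcal B}c_{\mathcal B}\,\mathbf 1[\text{all bonds of }\mathcal B\text{ are bad}],\qquad c_{\mathcal B}=\sum_{\mathcal B'\subset\mathcal B}(-1)^{|\mathcal B\setminus\mathcal B'|}\varphi(\mathcal B').$$

Clearly $|c_{\mathcal B}|\le2^{|\mathcal B|}$. If some bond of $\mathcal B$ lies in no minimal separating subset of $\mathcal B$, the terms cancel in pairs. So only nonempty unions of minimal separating sets contribute.

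For each such $\mathcal B$, sum over the at most $9^{|\mathcal B|}$ labelings of its endpoints that make all its bonds bad. Every term is a product of single-cell functions. The bonds of the plane fall into four classes, according to direction and parity, and each class is part of a domino tiling of the whole lattice. One class contains at least $|\mathcal B|/4$ bonds of $\mathcal B$.

Apply the chessboard estimate for that tiling. Each of these bonds contributes at most $\varepsilon$. Every other labeled or marked cell contributes at most $K$, and all remaining cells contribute $1$. The total contribution of $\mathcal B$ is thus at most $K(K\varepsilon^{1/4})^{|\mathcal B|}$.

On the dual lattice, a minimal separating set is either one circuit enclosing $x$ or $y$, or a union of circuits winding around the torus. In both cases, a connected component of $\mathcal B$ with $j$ bonds passes within distance $j$ of $x$ or $y$. There are at most $K^j$ such components. The sum over $\mathcal B$ is therefore bounded by

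$$K\Big(\exp\sum_{j\ge1}(K\varepsilon^{1/4})^j-1\Big),$$

which proves Eq. (17).

## VI. Spontaneous CP violation beyond the mean-field approximation

Let $\mathcal F(\theta)=-V^{-1}\log Z(\theta)$ be the free energy density. Evaluate the lengths (6) with the lattice function $I$.

**Main result.** *Fix $g_1>g_2>0$, $m_u,m_d>0$ and $T\ge0$, in case 1 or 2 of Sec. IV A. There are constants $n_0$ and $K$ such that the following holds whenever $n=N_cR^3\ge n_0$. The bounds refer to the limit superior as $L\to\infty$, to sufficiently small $|t|$, and, uniformly, to distinct cells $x,y$ on a spatial axis. The constant $K_n$ may depend on $N_c$ and $R$.*

1. *If the triangle inequalities (9) hold, CP is spontaneously violated at $\theta=\pi$. Although $\langle\eta_x\rangle=0$,*
$$|\langle\eta_x\eta_y\rangle-\eta_*^2|\le Kn^{-1/2}<\eta_*^2\tag{18}$$
*at all distances. Moreover $Kn^{-1/2}<H$, and the free energy has a cusp:*
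$$\mathcal F(\pi+t)-\mathcal F(\pi)\le-N_c(H-Kn^{-1/2})|t|+K_nt^2.\tag{19}$$
2. *If one of the inequalities is strictly reversed, then*
$$|\langle\eta_x\eta_y\rangle|\le K/n,\qquad|\mathcal F(\pi+t)-\mathcal F(\pi)|\le N_cKn^{-1/2}|t|+K_nt^2.$$

### A. Long-range order

Parity gives $\langle\eta_x\rangle=0$. At $\theta=\pi$ the field $\beta_0$ enters $Q$ as $\beta_0^2/4g_0$. Gaussian integration by parts therefore gives

$$\langle\eta_x\eta_y\rangle=\frac{\langle\beta_0(x)\beta_0(y)\rangle}{4g_0^2}\qquad(x\ne y).$$

In case 2, $\beta_0$ vanishes at the minimum, and Eq. (15) gives the stated bound.

In case 1, parity and Eq. (15) give $\langle\chi_\pm\rangle=\frac12+O(\varepsilon)$. Consider a product of two or three factors $\chi_\pm$ on distinct cells of the axis. By Eq. (17), its expectation is $O(\varepsilon^{1/4})$ unless all signs agree. If they agree, substituting $\chi_\pm=1-\chi_\mp-\chi_0$ in all factors but one shows that it is $\frac12+O(\varepsilon^{1/4})$.

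Any polynomial $f$ equals $f(\Phi_+)\chi_++f(\Phi_-)\chi_-$ plus a remainder of norm $O(n^{-1/2})$, by Eq. (15). Taking $f=\beta_0$ proves Eq. (18). For three distinct cells we obtain in the same way

$$\langle\chi_+\,1\,\chi_+\rangle=\tfrac12+O(n^{-1/2}),\qquad\langle\chi_+\,Q'\,\chi_+\rangle=-\tfrac12H+O(n^{-1/2}).\tag{20}$$

### B. The cusp

Put $f_t=e^{-n(Q_{\pi+t}-Q_\pi)}$. Then

$$\mathcal F(\pi+t)-\mathcal F(\pi)=-R^{-3}\log[f_t],\qquad f_t=1-ntQ'+t^2r_t.$$

For small $|t|$, the Gaussian decay in Eq. (13) gives $[r_t]\le K_n$. In case 2, $Q'$ vanishes at the minimum. The triangle inequality for $[\,\cdot\,]$ and Eq. (15) then give the stated bound.

In case 1 it suffices to take $t>0$. Choose a sequence of volumes along which $[f_t]$ tends to its limit inferior. Pass to a subsequence along which all expectations of finite products of $1,\chi_+,Q',f_t$ on cells of the axis converge.

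Reflection positivity of the limit defines a Hilbert space of functions of the cells $1,2,\dots$. Let $\Omega$ be the constant function. Let $T_f$ shift a function by one cell and insert the real function $f$ on cell $1$. This operator is symmetric, by translation invariance.

We bound it by the standard method of multiple reflections. Iterating the Schwarz inequality gives

$$\|T_fu\|\le\|u\|^{1-2^{-j}}\|T_f^{2^j}u\|^{2^{-j}},$$

and Eq. (12) gives $\|T_f^{\,k}u\|\le K_u(\limsup[f])^k$. Hence $\|T_f\|\le\limsup[f]$ along the subsequence. In particular, $T_1$ is a self-adjoint contraction. The averages $J^{-1}\sum_{j<J}T_1^{\,j}T_{\chi_+}\Omega$ therefore converge to a vector $\Psi$.

The matrix element $(\Psi,T_f\Psi)$ is a limit of averages of $\langle\chi_+f\chi_+\rangle$, so Eq. (20) applies to it. We conclude that

$$\liminf_{L\to\infty}\,[f_t]\ge\frac{(\Psi,T_{f_t}\Psi)}{(\Psi,\Psi)}\ge1+nt(H-Kn^{-1/2})-K_nt^2.$$

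Taking the logarithm proves Eq. (19) and completes the proof.

## VII. Nonzero isospin chemical potential

We return to the mean-field model with a three-momentum cutoff, at $\theta=\pi$, $T=0$ and $m_u=m_d=m$, with $M>0$. Let $m$, $c$ and $\mu_I^2=(\mu_u-\mu_d)^2$ tend to zero at fixed ratios, with $\mu_u+\mu_d=0$. Put $r=c/c_{\rm crit}=2cM/m$.

The minima approach the vacuum manifold

$$\Phi=Me^{i\phi}(n_0+i\mathbf n\cdot\boldsymbol\tau),\qquad n_0^2+\mathbf n^2=1.$$

Near it the quark spectrum is gapped, and the potential is smooth and even in $\mu_I$. Every limit point of the minima therefore minimizes the first-order term of the potential on this manifold. There the quark energies are

$$E_\pm^2=\Big(\sqrt{\mathbf p^2+M^2(n_0^2+n_3^2)}\pm\tfrac12\mu_I\Big)^2+M^2(n_1^2+n_2^2).$$

Put $x=\cos\phi$ and $y=n_0$. Expanding $Q_\pi-2\int(E_++E_-)$ gives, up to a constant,

$$Nv=\tfrac12f_\pi^2\big[m_\pi^2(rx^2-2xy)+\mu_I^2(y^2+n_3^2)\big].$$

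Here $f_\pi^2=NM^2\int(\mathbf p^2+M^2)^{-3/2}$ and $f_\pi^2m_\pi^2=NmM/2g_0$, where $\int$ stands for $\int_{|\mathbf p|<\Lambda}d^3p/(2\pi)^3$.

For $\mu_I\neq0$ the minimum has $n_3=0$. What remains is a quadratic form on the square $|x|,|y|\le1$. It is positive definite for $\mu_I^2>m_\pi^2/r$. For smaller $\mu_I$ it is indefinite, and its minimum lies on an edge. This yields the four phases of Ref. [7]:

1. $r<1$ and $\mu_I<m_\pi$: $x=y=1$, the ordinary chiral condensate.
2. $r<1$ and $m_\pi<\mu_I<m_\pi/\sqrt r$: $x=1$ and $y=m_\pi^2/\mu_I^2$, the pion condensate of Ref. [19].
3. $r>1$ and $\mu_I<m_\pi/\sqrt r$: $x=1/r$ and $y=1$, the $\eta$ condensate.
4. $\mu_I>m_\pi/\sqrt r$: $x=y=0$, the charged $a_0$ condensate.

At this order, both discontinuous transitions into phase 4 lie on the single curve $\mu_I=m_\pi\sqrt{c_{\rm crit}/c}$. The vacuum masses at $\theta=\pi$ are $m_{\tilde\pi}^2=m_\pi^2/r$ for $r>1$ and $m_\eta^2=m_\pi^2(1-r)$ for $r<1$ [5]. This explains the smooth continuation of the $\tilde\pi$ mass noticed in Ref. [7]. It also supplies the condition in terms of vacuum masses that was sought there:

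$$\mu_I(\pi^\pm\to a_0^\pm)=\frac{m_\pi^2}{\sqrt{m_\pi^2-m_\eta^2}}.$$

## VIII. Conclusion and discussion

The numerical criterion of Ref. [7] for spontaneous CP violation has been replaced by the exact condition (9), valid for all quark masses and temperatures. Where it holds, the phenomenon has been proven in the full lattice path integral for $N_cR^3\ge n_0$, with all meson fluctuations included and with undoubled, chirally symmetric quarks. The order parameter agrees with its mean-field value up to $O((N_cR^3)^{-1/2})$. For two flavors this confirms, in the stated regime, the expectation of Ref. [7] that the CP-violating phase survives beyond mean field.

The result has limits. We have not computed $n_0$, which depends on the parameters and is not uniform near the boundary of the region (9). The case $N_c=3$ is thus covered for a sufficiently low meson cutoff, but not necessarily for $R=1$. Outside the region (9) we have shown that the order parameter is $O(n^{-1/2})$, but not that it vanishes at finite $n$. The lattice spacing is kept fixed, since the model is defined with a cutoff. Baryon chemical potential, three flavors and QCD itself are not covered, and Sec. VII is a leading-order mean-field result.

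The treatment of the sign problem in Secs. V B and V D relies on reflection positivity and on positivity of the determinant when a single cell is varied. It may therefore be useful for other fermionic models with complex determinants.
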